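# The vanishing threshold for random nilpotent groups, uniformly in the number of generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordes, Duchin, Duong, Ho and Sánchez found the threshold at which a random nilpotent group becomes trivial, when the number $m$ of generators is fixed and the relator length $\ell$ tends to infinity. We allow $m$, $\ell$ and the number $r$ of relators to vary arbitrarily. For $r>m$, the group is trivial with probability
$$\exp\big(-me^{-r(\ell-1/2)/m}\big)\prod_{j=r-m+1}^{r}\zeta(j)^{-1}+o(1)$$
as $\ell+m\to\infty$. For all $r\ge m$ we also find the probability that the group is abelian, and we prove a limit law in total variation, which gives the distribution of the step. The main new estimate controls all primes simultaneously for nearly square relation matrices with as few as $O(\log m)$ nonzero entries per column.

## 1. Introduction

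Let $m,\ell\ge2$ and $r,s\ge1$. A *random relator* $w$ in the free group $F_m=\langle a_1,\dots,a_m\rangle$ is obtained by choosing the length $\ell-1$ or $\ell$ with equal probability, and then a uniform reduced word of that length. For independent copies $w_1,w_2,\dots$ of $w$, put
$$\Gamma=F_m/\langle\!\langle w_1,\dots,w_r\rangle\!\rangle,\qquad G=\Gamma/\gamma_{s+1}\Gamma ,$$
where $\gamma_i$ denotes the lower central series. This $G$ is the random nilpotent group of [CDDHS]. Write
$$u=r-m,\qquad \bar\ell=\ell-\tfrac12,\qquad \lambda=m\,e^{-r\bar\ell/m},\qquad (n)_p=\prod_{i=1}^n(1-p^{-i}).$$
Let $T(m,r)=\prod_{j=r-m+1}^{r}\zeta(j)^{-1}$ if $r>m$, and $T(m,r)=0$ otherwise. The letter $p$ always denotes a prime.

### Previous results

**Fixed $m$.** Cordes, Duchin, Duong, Ho and Sánchez [CDDHS] fix $m$ and let $\ell\to\infty$. They show that $G$ is trivial asymptotically almost surely (a.a.s.) exactly when $r\to\infty$, and they give the limit $T(m,r)$ for fixed $r$. They find the probability that $G$ is abelian when $r\le m$. For $r=m$ this tends to $0.8469\ldots$ in the iterated limit $\ell\to\infty$, then $m\to\infty$. They leave the distribution of the step for future work. Further structural results for fixed $m,r$ are in [GMO].

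**Growing $m$.** Liu and Wood [LW] determined the limit law of the free profinite group on $m$ generators modulo $m+u$ Haar-random relators. The strongest result for random words that I know is due to Jung and Lee [JL]. For fixed $u\ge0$ and unreduced words of odd length $\ell$, they prove weak convergence to the Liu–Wood law exactly when $\ell-\log m\to\infty$. They also find the weak limit when $\ell-\log m$ converges, in which a Poisson number of generators are unused.

On nilpotent quotients, weak convergence sees only finitely many primes at a time. It gives upper bounds for the probability of being trivial or abelian, but no lower bounds.

**All primes at once.** Nguyen and Wood [NW] determine the whole cokernel of an $m\times(m+u)$ integer matrix with i.i.d. entries, provided the entries are nonzero with probability at least $m^{-1+\varepsilon}$. At logarithmic sparsity there are results at a fixed prime [JLY], and for $u$ comparable to $m$ [NP]. For signed incidence matrices with a fixed number of entries per column, Newman [New] locates the vanishing threshold up to a factor $1+o(1)$.

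### New results

In the following statements, $o(1)$ tends to zero as $\ell+m\to\infty$. No relation between $\ell$ and $m$ is assumed, and either one may stay bounded.

**Theorem A.** Uniformly in $r\ge1$ and $s\ge1$,
$$\mathbb P(G=1)=\mathbb P(\Gamma\text{ is perfect})=e^{-\lambda}\,T(m,r)+o(1).$$
In particular, $G$ is a.a.s. trivial if and only if both $r-m\to\infty$ and $r\bar\ell/m-\log m\to\infty$.

**Theorem B.** Uniformly in $r\ge m$ and $s\ge2$,
$$\mathbb P(G\text{ is abelian})=e^{-\lambda}\big(A(m,r)+\lambda\,T(m-1,r)\big)+o(1),$$
where
$$A(m,r)=\prod_p\ \sum_{\substack{0\le d\le m\\ \binom d2\le u}}p^{-d(d+u)}\,\frac{(m)_p\,(r)_p\,(u)_p}{(m-d)_p\,(d)_p\,(d+u)_p\,\big(u-\binom d2\big)_p}.$$

For example, $A(2,r)=1/\zeta(3r-2)$. For $r=m\to\infty$, the probability is $e^{-\lambda}(0.8469\ldots+0.4357\ldots\lambda)+o(1)$. So the limit $84.69\ldots\%$ of [CDDHS] holds exactly when $\ell-\log m\to\infty$.

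Both theorems come from a limit law for the group itself. Let $H_p$ be the quotient of the pro-$p$ completion of $F_m/\gamma_{s+1}F_m$ by the closed normal closure of $r$ independent Haar-random elements. Take the $H_p$ independent, and put $H=H(m,r)=\prod_pH_p$.

For a product of finite $p$-groups, the superscript $\mathrm{nc}$ denotes the product of its noncyclic Sylow subgroups. Almost surely $H$ is finite if $r>m$, and $H^{\rm nc}$ is finite if $r=m$ (Section 6).

Let $Z_n$ be the set of generators that do not occur in $w_1,\dots,w_n$. Then $\Gamma=F(Z_r)*\Gamma_0$, where $\Gamma_0$ is presented by the same relators on the remaining generators. Put $G_0=\Gamma_0/\gamma_{s+1}\Gamma_0$. The pair $(|Z_r|,G_0)$ determines $G$.

**Theorem C.** Fix $s$ and $\Lambda>1$. The following hold uniformly for $r\ge m$ and $\lambda\le\Lambda$. Distances are in total variation, and groups are taken up to isomorphism.

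1. The law of $|Z_r|$ is within $o(1)$ of $\mathrm{Poisson}(\lambda)$.
2. Condition on $Z_r=\emptyset$. Then $G$ is finite with probability $1-o(1)$. If $r>m$, the law of $G$ is within $o(1)$ of that of $H(m,r)$. If $r=m$, the law of $G^{\rm nc}$ is within $o(1)$ of that of $H(m,m)^{\rm nc}$.
3. Fix $z\ge1$ and suppose also that $\lambda\ge1/\Lambda$. Conditionally on $|Z_r|=z$, the law of $G_0$ is within $o(1)$ of that of $H(m-z,r)$.

**Corollary D (the step).** Fix $1\le c<s$. If $r\ge m$ and $\lambda\to0$, then
$$\mathbb P(G\text{ has step}\le c)=\prod_p\sum_B\frac{|\mathrm{Sur}(F_m,B)|}{|\mathrm{Aut}B|\,|B|^{r}}\cdot\frac{(r)_p}{(u-\mu(B))_p}+o(1).$$
Here $\mu(B)$ is the minimal number of generators of the Schur multiplier of $B$. The sum is over isomorphism classes of finite $p$-groups $B$ of step at most $c$ with $\mu(B)\le u$.

**Corollary E (hitting time).** Suppose $\log m-\ell\to\infty$, and add relators one at a time. Then a.a.s. $G$ becomes trivial exactly when the last unused generator first occurs.

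The Haar-model probabilities are computed by the known method of [BE, LW], and the Poisson window for fixed $u$ appears in [JL]. The new content is the control of all primes at once for word relators, uniformly in $m$, $r$ and $\ell$. I do not obtain convergence rates, and Theorem B does not cover $r=m-1$.

### Method

The central step is Lemma 4.1. It uses the swapping idea of Kahn, Komlós and Szemerédi [KKS], which Maples [Map] applied to cokernels, together with a Fourier estimate in the style of Halász [Hal]. Two modifications make it work here:

- We replace only a small proportion of the columns, and we replace them by walks of *bounded* length.
- The modified matrix determines the prime, up to a short list, as well as the subspace. So no union bound over all large primes is needed.

The largest primes are then removed by the method of [NP, NW], which tracks the prime divisors of a nonzero minor.

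### Notation

Let $X,X_1,X_2,\dots\in\mathbb Z^m$ be the images of $w,w_1,w_2,\dots$. Let $V_n(p)\subseteq\mathbb F_p^m$ be the span of $X_1,\dots,X_n$ modulo $p$, and let $\kappa_n(p)$ be its codimension.

A finitely generated nilpotent group is trivial, cyclic or finite if and only if its abelianization is. Thus $G=1$ if and only if $\kappa_r(p)=0$ for all $p$. If $G$ is finite, its Sylow $p$-subgroup needs exactly $\kappa_r(p)$ generators.

For a subspace $V\subseteq\mathbb F_p^m$, put $\rho(V)=\mathbb P(X\bmod p\in V)$. The *weight* of a vector is its number of nonzero coordinates. We call $V$ *$\sigma$-spread* if every nonzero vector of $V^\perp$ has weight at least $\sigma m$. Finally, $\lambda_n=me^{-n\bar\ell/m}$, and $C$ denotes absolute constants.

## 2. One random relator

Put $x_0=\sqrt{2m-1}/m\le\sqrt3/2$.

**Lemma 2.1.** There is a polynomial $Q=Q_{\ell,m}$ such that, for every finite-dimensional unitary representation $\pi$ of $F_m$,
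$$\mathbb E\,\pi(w)=Q(M_\pi),\qquad M_\pi=\frac1{2m}\sum_i\big(\pi(a_i)+\pi(a_i)^{-1}\big).$$
It has the following properties.

(a) $|Q(x)|\le\max(|x|,x_0)^{\ell-1}$ on $[-1,1]$.

(b) $Q\le1/2$ on $[-1,x_0]$ when $\ell+m$ is large.

(c) For each $\gamma>0$, $\sup_{[-1,1-\gamma]}|Q|\to0$ as $\ell\to\infty$, uniformly in $m$.

*Proof.* Let $q=2m-1$. Multiply a uniform reduced word of length $k\ge1$ by a uniform letter. The result is a uniform reduced word of length $k+1$ with probability $q/(q+1)$, and one of length $k-1$ otherwise. So we may take $Q=(f_{\ell-1}+f_\ell)/2$, where
$$f_0=1,\qquad f_1=x,\qquad (q+1)xf_k=qf_{k+1}+f_{k-1}.$$
Note that $f_k(-x)=(-1)^kf_k(x)$ and $x_0=2\sqrt q/(q+1)$.

For $x\in[x_0,1]$, the ratios $R_k=f_k/f_{k-1}$ satisfy $R_1=x$ and $qR_{k+1}=(q+1)x-1/R_k$. By induction $q^{-1/2}\le R_k\le x$, so $0<f_k(x)\le x^k$. The recurrence also gives
$$f_k(x_0\cos\theta)=q^{-k/2}\Big(\cos k\theta+\frac{q-1}{q+1}\,\frac{\sin k\theta}{\sin\theta}\,\cos\theta\Big).$$
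Hence $|f_k|\le f_k(x_0)\le x_0^k$ on $[-x_0,x_0]$. This proves (a).

On $[-x_0,x_0]$, (b) follows from (a). On $[-1,-x_0]$ it holds because one of $f_{\ell-1},f_\ell$ is negative there.

By (a), it suffices to prove (c) on $[-1,-x_0]$. For $x\in[x_0,1]$, put $D_k=f_{k-1}(x)-f_k(x)\in[0,1]$. Then
$$D_{k+1}=\frac{D_k}q+\frac{q+1}{q}(1-x)f_k(x)\le\frac{D_k}3+\frac4{3(k+1)}.$$
So $|Q(-x)|=D_\ell/2\to0$ uniformly. ∎

For $v\in\mathbb F_p^m$, put $x(v)=\frac1m\sum_i\cos(2\pi v_i/p)$. Orthogonality of characters gives
$$\rho(V)=\mathbb E_{v\in V^\perp}\,Q(x(v)).\tag{1}$$
If $v$ has weight $h$, then the mean of $1-x$ over the line $\mathbb F_pv$ is $h/m$.

**Lemma 2.2.** Let $\ell+m$ be large. If $v\in\mathbb F_p^m$ has weight $h$ and $h\bar\ell/m>1/10$, then $\rho(v^\perp)\le0.99$.

*Proof.* On $\mathbb F_pv$, the function $1-x$ takes values in $[0,2h/m]$ and has mean $h/m$. So it is at least $h/(2m)$ on at least a third of the line. At those points, Lemma 2.1 and $\ell-1\ge\frac23\bar\ell$ give
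$$Q(x)\le\max\big(\tfrac12,\,e^{-(\ell-1)h/(2m)}\big)\le e^{-1/30}.$$
By (1), $\rho(v^\perp)\le\frac23+\frac13e^{-1/30}<0.99$. ∎

**Lemma 2.3.** Let $V\subseteq\mathbb F_p^m$ be $\sigma$-spread, with $0<\sigma\le1$, and let $U=V^\perp$. For $x_0\le\eta\le9/10$, let $\beta$ be the proportion of $v\in U$ with $|x(v)|>\eta$. Then
$$\rho(V)\le\frac2{|U|}+\frac{C\beta}{\sqrt{\sigma\ell}}+\eta^{\ell-1}.$$

*Proof.* We use Kneser's theorem [TV, §5.1] in this form: if $S,S'$ are finite nonempty subsets of an abelian group and $S+S'$ has trivial stabilizer, then $|S+S'|\ge|S|+|S'|-1$.

Let $L_\tau=\{v\in U:1-x(v)\le\tau\}$ and $\mathbf e(v)=(e^{2\pi iv_j/p})_j$. Since $\|\mathbf e(v)-\mathbf 1\|_2^2=2m(1-x(v))$, the function $\sqrt{1-x}$ is subadditive. So the $k$-fold sumset $kL_\tau$ lies in $L_{k^2\tau}$.

The set $L_{\sigma/20}$ has at most $\beta|U|$ elements. It contains no line through $0$, because $1-x$ has mean at least $\sigma$ on each such line in $U$.

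Let $0<\tau\le\sigma/20$ and $k=\lfloor\sqrt{\sigma/(20\tau)}\rfloor$. For $j\le k$, the set $jL_\tau$ contains $0$ and lies in $L_{\sigma/20}$, so its stabilizer is trivial. Kneser's theorem gives $k(|L_\tau|-1)\le\beta|U|$. Hence
$$|L_\tau|\le1+C\sqrt{\tau/\sigma}\,\beta|U|.$$

If $x(v),x(v')\le-1+\tau$, then $\mathbf e(v)$ and $\mathbf e(v')$ are both within $\sqrt{2m\tau}$ of $-\mathbf 1$, so $v-v'\in L_{4\tau}$. There are therefore at most $|L_{4\tau}|$ such $v$. It follows that, for all $\tau\in(0,1]$,
$$\mathbb P_{v\in U}\big(|x(v)|\ge1-\tau,\ |x(v)|>\eta\big)\le2/|U|+C\beta\sqrt{\tau/\sigma}.$$
For $\tau>\sigma/80$ this holds simply because the left side is at most $\beta$.

Integrate against the probability measure $(\ell-1)(1-\tau)^{\ell-2}d\tau$ on $[0,1]$, whose mean is $1/\ell$. By Jensen's inequality,
$$\mathbb E_{v\in U}\big[|x(v)|^{\ell-1}\mathbf 1_{|x(v)|>\eta}\big]\le2/|U|+C\beta/\sqrt{\sigma\ell}.$$
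Now apply (1) and Lemma 2.1(a). ∎

Every subspace is $(1/m)$-spread. Taking $\eta=9/10$, we get for every $V$
$$\rho(V)\le2/|V^\perp|+C\sqrt{m/\ell}.\tag{2}$$

## 3. Unused generators and vectors of small weight

**Lemma 3.1.** Suppose $\ell+m\to\infty$, $n\ge m/2$ and $\lambda_n\to\lambda_*\in[0,\infty]$. If $\lambda_*<\infty$, then $|Z_n|$ converges in law to $\mathrm{Poisson}(\lambda_*)$. If $\lambda_*=\infty$, then $|Z_n|\to\infty$ in probability.

*Proof.* A uniform reduced word of length $k$ avoids $h<m$ given generators with probability
$$\Big(1-\frac hm\Big)\Big(1-\frac{2h}{2m-1}\Big)^{k-1}.\tag{3}$$
So $w$ avoids one given generator with probability at most
$$e^{-\bar\ell/m}\cosh\tfrac1{2m}\le e^{-(1-\theta)\bar\ell/m},\qquad\theta=1/(8m\bar\ell).$$
Hence $\mathbb E|Z_n|\le m^\theta\lambda_n^{1-\theta}$, which settles the case $\lambda_*=0$.

If $\lambda_*>0$, then $\bar\ell/2\le n\bar\ell/m\le\log m+O(1)$. So $m\to\infty$ and $\ell=O(\log m)$. Suppose first that $\lambda_*$ is finite. By (3), the $h$-th factorial moment of $|Z_n|$ is
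$$(1+o(1))\,m^h\exp\big(-hn\bar\ell/m+O_h(n\ell^2/m^2)\big)\longrightarrow\lambda_*^h.$$
This gives the Poisson limit.

If $\lambda_*=\infty$, then for each $\Lambda>0$ there is $n'\ge n$ with $\lambda_{n'}\to\Lambda$. Since $Z_n\supseteq Z_{n'}$, the claim follows. ∎

**Lemma 3.2.** There is an absolute constant $\delta\in(0,1/2)$ with the following property. Suppose $\ell+m\to\infty$, $n\to\infty$, $n\ge m/2$ and $\lambda_n=O(1)$. Then with probability $1-o(1)$, either $Z_n\neq\emptyset$, or for every prime $p$ every nonzero vector of $V_n(p)^\perp$ has weight greater than $\delta n$.

*Proof.* Suppose $Z_n=\emptyset$ and the second alternative fails. Among all $p$ and all nonzero $v\in V_n(p)^\perp$, choose a pair with least weight $h\le\delta n$. Let $S$ be the support of $v$, and put $y=h\bar\ell/m$. We take a union bound over $S$ in each of two ranges.

*Range 1: $y\le1/10$.* This range is empty unless $m\ge10\bar\ell$, so we may assume $m\to\infty$.

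For a fixed $S$, let $\xi$ count the letters of $w$ with index in $S$. Each letter is uniform. Given the preceding letters, it has index in $S$ with probability at most $2h/(2m-1)$. So $\mathbb E\xi=y$ and $\mathbb E\xi(\xi-1)\le2y^2$. Therefore
$$\mathbb P(\xi=1)\ge y-2y^2,\qquad\mathbb P(\xi\ge2)\le y^2.\tag{4}$$

A relator with $\xi=1$ is not orthogonal to $v$. So no relator has $\xi=1$, and since $Z_n=\emptyset$, some relator has $\xi\ge2$. For a fixed $S$ this has probability at most $2ny^2e^{-ny(1-2y)}$. Put $\tau=n\bar\ell/m$, so that $ny=h\tau$. The total probability is at most
$$\frac{2\tau^2}{n}\sum_{h\ge1:\ y\le1/10}\frac{h^2}{h!}\big(me^{-\tau(1-2y)}\big)^h.$$

If $\tau\ge2\log m$, this is $O(\tau^2e^{-0.3\tau})=o(1)$.

If $\tau<2\log m$, then $e^{2y\tau}\le e\,h^{0.8}$ for large $m$. Indeed, for $h\le\sqrt m$ we have $2y\tau=2h\tau^2/n\le1$, and for $h>\sqrt m$ we have $e^{2y\tau}\le m^{0.4}$. The total is then at most
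$$\frac{2\tau^2}n\sum_{h\ge1}\frac{h^2(e\lambda_nh^{0.8})^h}{h!}=O\Big(\frac{\log^2m}m\Big).$$

*Range 2: $y>1/10$.* Let $M_S$ be the $h\times n$ matrix obtained by restricting $X_1,\dots,X_n$ to $S$. If its rational rank is less than $h$, so is its rank modulo $2$. By minimality of $h$, we may then take $p=2$ with the same $S$.

The rank of $M_S$ modulo $p$ is exactly $h-1$, since a left kernel of dimension at least two would contain a vector of smaller weight. Choose $h-1$ columns that are independent modulo $p$. Add one more column, rationally independent of them if possible. We obtain a set $J$ of $h$ columns such that

- the square matrix $M_{S,J}$ has rank $h-1$ modulo $p$, and
- either $p=2$, or $p$ divides the nonzero integer $\det M_{S,J}$.

Now fix $S$ and $J$, and reveal the columns in $J$. Since $|\det M_{S,J}|\le\ell^h$, at most $1+m\log_2\ell$ primes are possible. Each possible prime determines the vector $v=v_p$ up to a scalar, and we keep only those with support exactly $S$. By (2),
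$$\sum_p\rho(v_p^\perp)^2\le\sum_p\big(8p^{-2}+Cm/\ell\big)=O(m^2).$$
The other $n-h\ge n/2$ columns must all be orthogonal to $v_p$. By Lemma 2.2, the probability that this happens for some possible $p$ is $O(m^2\,0.99^{n/2})$.

As $m\le2n$, the number of pairs $(S,J)$ is at most $\sum_{h\le\delta n}\binom{2n}h\binom nh$. For a small enough absolute $\delta$, the total probability is exponentially small in $n$. ∎

## 4. Swapping with walks of bounded length

Put $\Pi=m^3\ell^{1/4}$. Call a prime $p$ *relevant* for a finite list $\mathcal X$ of vectors in $\mathbb Z^m$ if either $p\le\Pi$, or the rank of $\mathcal X$ modulo $p$ is less than its rational rank.

Suppose each vector of $\mathcal X$ has $1$-norm at most $\ell$. Then all relevant primes above $\Pi$ divide one nonzero minor, whose absolute value is at most $\ell^m$. Hence
$$\text{at most }4m\text{ relevant primes exceed }\Pi.\tag{5}$$

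**Lemma 4.1.** Fix $K\ge1$ and $\sigma\in(0,1]$. Suppose $m\to\infty$ and $\ell\ge(\log m)/(2K)$, and put $\varepsilon=m^{-4}\ell^{-1/2}$. With probability $1-o(1)$, the following holds for every $n\le Km$ and every prime $p$ relevant for $(X_1,\dots,X_n)$: if $V_n(p)$ is $\sigma$-spread, then
$$\rho(V_n(p))\le4p^{-\kappa_n(p)}+\varepsilon.$$

*Proof.* Call a pair $(p,V)$, with $V\subseteq\mathbb F_p^m$, *bad* if $V$ is $\sigma$-spread and $\rho(V)>4/|V^\perp|+\varepsilon$. This is a deterministic property. Below, $c_1,c_2>0$ depend only on $K$ and $\sigma$.

Take $\eta=e^{-8K-1}$. Since $m^4\le e^{8K\ell}$, for large $m$ we have $x_0\le\eta$ and $\eta^{\ell-1}\le\varepsilon/2$. For a bad pair, the first and third terms in Lemma 2.3 then sum to less than $\rho(V)/2$. So
$$\beta\ge c_1\sqrt\ell\,\rho(V)\ge c_1m^{-4}.\tag{6}$$

*Step 1: a bad subspace contains many short vectors.* Let $Y$ be the sum of ten independent steps, each uniform on the signed standard basis vectors of $\mathbb Z^m$. Let $I$ be any set of at most $\eta m/2$ indices, and put
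$$x_I(v)=\frac1m\sum_{i\notin I}\cos(2\pi v_i/p).$$
Then $|x_I-x|\le\eta/2$. By orthogonality of characters,
$$\mathbb P(Y\bmod p\in V\text{ and no step has index in }I)=\mathbb E_{v\in V^\perp}\,x_I(v)^{10}\ge(\eta/2)^{10}\beta.$$

If $Y\equiv0\pmod p$, then no index is used exactly once, so at most five indices are used. This has probability $O(m^{-5})$, which is $o(\beta)$ by (6). Thus, with probability at least $c_2\sqrt\ell\,\rho(V)$, the vector $Y\bmod p$ is a nonzero element of $V$ whose support avoids $I$.

Let $d=\lfloor\eta m/20\rfloor$, and let $Y_1,\dots,Y_d$ be independent copies of $Y$, independent of the $X_j$. Apply the last estimate successively, with $I$ the union of the previous supports. Nonzero vectors with disjoint supports are linearly independent, so
$$\mathbb P(Y_1,\dots,Y_d\text{ reduce to linearly independent elements of }V)\ge\big(c_2\sqrt\ell\,\rho(V)\big)^d.\tag{7}$$

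*Step 2: the swap preserves the pair $(p,V)$.* For a list $\mathcal X$, let $\mathcal R(\mathcal X)$ be the set of pairs $(p,V)$ such that $p$ is relevant for $\mathcal X$ and $V$ is the span of $\mathcal X$ modulo $p$.

Fix $n\le Km$ and let $\mathcal X=(X_1,\dots,X_n)$. For a $d$-element set $D\subseteq\{1,\dots,n\}$, let $\mathcal X_D$ be the list consisting of $Y_1,\dots,Y_d$ and the $X_j$ with $j\notin D$.

Suppose that $(p,V)\in\mathcal R(\mathcal X)$ and that the event in (7) occurs. We claim that $(p,V)\in\mathcal R(\mathcal X_D)$ for some $D$. Put $h=\dim V$, and extend $Y_1,\dots,Y_d$ to a basis of $V$ by selecting $h-d$ of the $X_j$.

- If $p\le\Pi$, select nothing more. Here $n\ge h$.
- If $p>\Pi$, then $\mathcal X$ has rational rank greater than $h$, so $n\ge h+1$. Select one more $X_j$ outside the rational span of the $h$ basis vectors. We now have $h+1$ rationally independent vectors.

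In both cases at least $d$ indices remain unselected. Any $d$ of them form a suitable set $D$.

*Step 3: summation.* The discarded vectors $X_j$, $j\in D$, also lie in $V$ modulo $p$. For fixed $D$ they are independent of $\mathcal X_D$. So for each bad pair,
$$\mathbb P\big((p,V)\in\mathcal R(\mathcal X)\big)\,\big(c_2\sqrt\ell\,\rho(V)\big)^d\le\sum_D\mathbb P\big((p,V)\in\mathcal R(\mathcal X_D)\big)\,\rho(V)^d.$$
Cancel $\rho(V)^d$ and sum over all bad pairs, for all primes together. Eventually $\ell\ge10$, so (5) gives $|\mathcal R(\mathcal X_D)|\le\Pi+4m$. Hence
$$\mathbb P\big(\mathcal R(\mathcal X)\text{ contains a bad pair}\big)\le2^{Km}\,(\Pi+4m)\,(c_2\sqrt\ell)^{-d}.$$
Since $\ell\to\infty$ and $d$ is proportional to $m$, this is still $o(1)$ after summing over $n\le Km$. ∎

## 5. Ranks modulo all primes

From now on $K=1/\delta$, with $\delta$ from Lemma 3.2. In this section we consider a sequence of parameters with $\ell+m\to\infty$, $r\ge m$ and $\lambda\to\lambda_*<\infty$, in one of two cases:

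- **Case I:** $m$ and $r$ are constant.
- **Case II:** $m\to\infty$ and $r\le Km$.

In Case II, boundedness of $\lambda$ forces $\ell\ge(\log m)/(2K)$ eventually. So $\ell\to\infty$ in both cases.

Write $\mathbb P^*$ for probability conditioned on $Z_r=\emptyset$. By Lemma 3.1, this event has probability tending to $e^{-\lambda_*}>0$.

**Proposition 5.1.** With implied constants depending only on $\lambda_*$:

(a) $\mathbb P^*(G\text{ is finite})\to1$.

(b) Let $j_0=1$ if $u\ge1$, and $j_0=2$ if $u=0$. For each $P\ge2$,
$$\limsup\mathbb P^*\big(\kappa_r(p)\ge j_0\text{ for some }p>P\big)=O(1/P).$$

(c) If $u\to\infty$, then $\mathbb P^*(\kappa_r(p)\ge1)\to0$ for each fixed $p$.

(d) In Case II with $u$ constant, fix $p$ and $t\ge1$. With $\mathbb P^*$-probability at least $1-O(p^{-t})-o(1)$, we have $Z_{m-t}=\emptyset$ and $V_{m-t}(p)$ is $(\delta/2)$-spread of codimension $t$.

*Proof.* Step $n$, for $0\le n<r$, adds the vector $X_{n+1}$. Call this step *wasted modulo $p$* if $X_{n+1}\bmod p\in V_n(p)$, and call $\kappa_n(p)$ its *level*. Exactly $u+\kappa_r(p)$ steps are wasted.

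*A good event.* In Case II put
$$b=\lceil\sqrt m\rceil,\qquad n_0=r-2b,\qquad\varepsilon=m^{-4}\ell^{-1/2}.$$
In Case I put $b=\infty$, $n_0=0$ and $\varepsilon=C\sqrt{m/\ell}$, with $C$ from (2). In both cases
$$r\Pi\varepsilon\to0,\qquad mr^2(\Pi^{-1}+\varepsilon)\to0.\tag{8}$$
We construct an event $\mathcal E$ with $\mathbb P^*(\mathcal E)\to1$ on which the following hold.

- **(E1)** For $n_0\le n\le r$ and $p$ relevant for $(X_1,\dots,X_n)$, we have $\rho(V_n(p))\le4p^{-\kappa_n(p)}+\varepsilon$. If $\kappa_n(p)\ge1$, then also $\rho(V_n(p))\le0.99$.
- **(E2)** For each $p\le\Pi$, either $\kappa_{n_0}(p)<b$, or no step $n<n_0$ is wasted modulo $p$.

In Case I these always hold for large $\ell$, by (2) and Lemma 2.2.

In Case II, $\lambda_{n_0}=\lambda^{n_0/r}m^{2b/r}\to\lambda_*$. Since $Z_r\subseteq Z_{n_0}$, Lemma 3.1 gives $\mathbb P^*(Z_{n_0}=\emptyset)\to1$. By Lemma 3.2, with $\mathbb P^*$-probability $1-o(1)$, all the spaces $V_n(p)$ with $n\ge n_0$ are $(\delta/2)$-spread. We include both properties in $\mathcal E$. Lemmas 4.1 and 2.2 then give (E1) with $\mathbb P^*$-probability $1-o(1)$.

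If (E1) holds and (E2) fails at $p$, then some step $n<n_0$ is wasted although
$$\rho(V_n(p))\le\rho(V_{n_0}(p))\le4p^{-b}+\varepsilon.$$
Given the past, step $n$ is wasted with probability $\rho(V_n(p))$. So the probability that such a step occurs for some $p\le\Pi$ is at most $r(4\sum_pp^{-b}+\Pi\varepsilon)=o(1)$. This completes the construction of $\mathcal E$.

It now suffices to bound unconditional probabilities of events intersected with $\mathcal E$.

*Primes $p\le\Pi$.* Fix such a prime. For $1\le j\le m$, put $\theta_j=\min(4p^{-j}+\varepsilon,\,0.99)$. Let $W_j$ count the wasted steps $n$ of level $j$ for which $\rho(V_n(p))\le\theta_j$.

The subspace does not change while the level stays at $j$. So, given the history up to arrival at level $j$, the probability that $W_j\ge k$ is at most $\theta_j^k$. It follows that
$$\mathbb P\Big(\sum_{i\ge j}W_i\ge1\Big)\le8p^{-j}+m\varepsilon,\qquad\mathbb P\Big(\sum_{i\ge1}W_i\ge2\Big)\le\Big(\frac8p+m\varepsilon\Big)^2,\qquad\mathbb E\sum_{i\ge1}W_i=O(1).\tag{9}$$

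On $\mathcal E$, if $\kappa_r(p)\ge1$, then
$$\sum_{j\ge\kappa_r(p)}W_j\ge\min\big(u+\kappa_r(p),\,b\big).\tag{10}$$
Indeed, by (E1) every wasted step $n\ge n_0$ is counted on the left. By (E2), either these are all the wasted steps, or more than $b$ of the last $2b$ steps are wasted.

For fixed $p$, (9) and (10) give $\mathbb P(\mathcal E,\ \kappa_r(p)\ge1)\le8/p+o(1)$. If $G$ is infinite, then $\kappa_r(p)\ge1$ for every $p$. Since $p$ can be arbitrarily large, (a) follows.

Part (c) follows from (10), the last bound in (9), and Markov's inequality.

For (d), note that $\kappa_{n_0}(p)\ge m-n_0=2b-u\ge b$ eventually. So on $\mathcal E$ no step before $n_0$ is wasted. If $\kappa_{m-t}(p)\neq t$, then some step $n$ with $n_0\le n<m-t$ is wasted, and its level exceeds $t$. By (9), this has probability at most $8p^{-t}+o(1)$. The other assertions of (d) hold on $\mathcal E$.

By (9) and (10), the primes in $(P,\Pi]$ contribute to (b) at most
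$$\sum_{P<p\le\Pi}(8/p+m\varepsilon)^2\quad\text{if }u\ge1,\qquad\sum_{P<p\le\Pi}(8p^{-2}+m\varepsilon)\quad\text{if }u=0.$$
By (8), both sums are $O(1/P)+o(1)$.

*Primes $p>\Pi$.* Put $\varepsilon'=4/\Pi+\varepsilon$, and consider two events.

- $\mathcal B_1$: for some $i<r$, the vector $X_{i+1}$ lies in the rational span of $X_1,\dots,X_i$, although its conditional probability of doing so, given $X_1,\dots,X_i$, is at most $\varepsilon'$.
- $\mathcal B_2$: for some $i\le j<r$ and some $p>\Pi$ relevant for $(X_1,\dots,X_i)$, step $j$ is wasted modulo $p$, although $\rho(V_j(p))\le\varepsilon'$.

We have $\mathbb P(\mathcal B_1)\le r\varepsilon'$. The primes in $\mathcal B_2$ are determined before $X_{j+1}$ is drawn, so (5) gives $\mathbb P(\mathcal B_2)\le4mr^2\varepsilon'$. Both bounds are $o(1)$ by (8).

Suppose that $\mathcal E$ holds, $G$ is finite, and $\kappa_r(p)\ge j_0$ for some $p>\Pi$. Then $p$ is relevant for $(X_1,\dots,X_r)$. By (E1), $\rho(V_n(p))\le\rho(V_r(p))\le\varepsilon'$ for all $n\le r$. At least $u+j_0\ge2$ steps are wasted modulo $p$. Let $i<j$ be the first two.

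The vectors $X_1,\dots,X_i$ are independent modulo $p$, so every integer vector in their rational span reduces into $V_i(p)$. Hence, if $X_{i+1}$ lies in that span, $\mathcal B_1$ occurs. Otherwise $p$ is relevant for $(X_1,\dots,X_{i+1})$, and step $j$ shows that $\mathcal B_2$ occurs. Together with (a), this completes the proof of (b). ∎

## 6. The Haar model

Let $r\ge m$. Counting surjections shows that, for a finite abelian $p$-group $B$,
$$\mathbb P(H_p\text{ surjects onto }B)\le|B|^{-u}/|\mathrm{Aut}B|.\tag{11}$$
Taking $B=\mathbb Z/p^k$ and $k\to\infty$ shows that $H_p$ is almost surely finite. Taking $B=\mathbb Z/p$ and $B=(\mathbb Z/p)^2$ gives
$$\mathbb P(H_p\ne1)\le2p^{-2}\ \text{ if }u\ge1,\qquad\mathbb P(H_p\text{ is noncyclic})\le p^{-2}.\tag{12}$$
The finiteness claims in the introduction follow by the Borel–Cantelli lemma.

By the standard count of matrices of given rank, the relators span a subspace of codimension $d$ in $\mathbb F_p^m$ with probability
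$$p^{-d(d+u)}\frac{(m)_p\,(r)_p}{(m-d)_p\,(d)_p\,(d+u)_p}.\tag{13}$$
The case $d=0$ gives $\mathbb P(H=1)=T(m,r)$.

We also use the following fact. In a finitely generated relatively free pro-$p$ group, elements that are independent modulo the Frattini subgroup $\Phi$ extend to a free basis. Indeed, they extend to a minimal generating set by the Burnside basis theorem, and every surjective endomorphism of such a group is an automorphism.

**Lemma 6.1.** For $s\ge2$, $\mathbb P(H\text{ is abelian})=A(m,r)$.

*Proof.* Fix $p$ and condition on the relators modulo $\Phi$. Let $d$ be the codimension of their span. Nielsen moves preserve Haar measure and normal closure. So we may assume that $m-d$ relators are independent modulo $\Phi$, and that the other $d+u$ are independent Haar elements of $\Phi$.

Killing the first $m-d$ relators leaves the free pro-$p$ group $\mathcal N$ of step $s$ and rank $d$. The other relators become independent Haar elements of $\Phi(\mathcal N)$.

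A pro-$p$ group is abelian if and only if $\gamma_2=\gamma_2^p\gamma_3$. We may therefore pass to $\overline{\mathcal N}=\mathcal N/\gamma_2^p\gamma_3$. Its Frattini subgroup is central and isomorphic to $\mathbb Z_p^d\times\mathbb F_p^{\binom d2}$, where the second factor is $\gamma_2\overline{\mathcal N}$.

Write the $d+u$ relators as $(x_i,y_i)$ in this product. Almost surely the $x_i$ have rank $d$, so their linear relations form a direct summand of $\mathbb Z_p^{d+u}$ of rank $u$. The closed subgroup generated by the relators therefore meets the second factor in the span of $u$ independent uniform vectors.

These vectors span the second factor with probability $(u)_p/(u-\binom d2)_p$ if $\binom d2\le u$, and never otherwise. Multiply by (13), sum over $d$, and take the product over $p$. ∎

## 7. Proofs of the main results

**Lemma 7.1.** Fix a finite group $B$ and $\sigma>0$. Let $\phi:F_m\to B$ be a homomorphism such that each maximal subgroup of $B$ omits $\phi(a_i)$ for at least $\sigma m$ indices $i$. As $\ell\to\infty$, the law of $\phi(w)$ tends to the uniform law, uniformly in $m$ and $\phi$.

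*Proof.* The measure $\frac1m\sum_i\delta_{\phi(a_i)}$ lies in the compact set of probability measures that give each maximal subgroup mass at most $1-\sigma$. Every such measure has generating support. So, in a nontrivial irreducible unitary representation $\pi$ of $B$, its symmetrized average does not have eigenvalue $1$.

By compactness, the spectrum of $M_{\pi\circ\phi}$ lies in $[-1,1-\gamma]$ for some $\gamma=\gamma(B,\sigma)>0$. Lemma 2.1(c) gives $\mathbb E\,\pi(\phi(w))\to0$, and Fourier inversion finishes the proof. ∎

### Proof of Theorem C

It suffices to show that every admissible sequence of parameters has a subsequence along which the conclusions hold. So assume $\lambda\to\lambda_*<\infty$. Part 1 is then Lemma 3.1.

**Part 2.** After passing to a subsequence, we are in Case I, in Case II, or in the case $r\to\infty$ with $r>Km$. We may also assume that $u$ is constant or tends to infinity.

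Suppose first that $u\to\infty$. If $r>Km$, apply Lemma 3.2 with $n=r$. No vector has weight greater than $\delta r>m$, so $\mathbb P^*(G=1)\to1$. In Case II, the same conclusion follows from Proposition 5.1(b),(c). Since $\mathbb P(H=1)=T(m,r)\to1$, we are done.

Now let $u$ be constant, so that we are in Case I or II. Fix $P\ge2$ and $k\ge1$, and put $N=\prod_{p\le P}p^{ks}$. Let $B_j$ be the free group of rank $j$ in the variety of groups of step at most $s$ and exponent dividing $N$. This is a finite nilpotent group.

Write $G^N$ and $H^N$ for the (closed) subgroups generated by $N$-th powers. Then $G/G^N$ is the quotient of $B_m$ by $w_1,\dots,w_r$, and $H/H^N$ is the quotient of $B_m$ by $r$ independent uniform elements. We claim that, under $\mathbb P^*$,
$$d_{\rm TV}(G/G^N,\,H/H^N)\to0.\tag{14}$$

In Case I we have $\mathbb P(Z_r=\emptyset)\to1$. So (14) follows from Lemma 7.1 with $B=B_m$ and $\sigma=1/m$.

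In Case II, fix $t\ge2$. Let $\nu_t$ be the law of the quotient of $B_t$ by $t+u$ independent uniform elements. Let $\mathcal G$ be the event that the conclusion of Proposition 5.1(d) holds for all $p\le P$. Then
$$\mathbb P^*(\mathcal G)\ge1-O(2^{-t})-o(1).$$
The event $\mathcal G$ depends only on $w_1,\dots,w_{m-t}$, and it implies $Z_r=\emptyset$. So, conditionally on $\mathcal G$, the last $t+u$ relators are still independent copies of $w$.

On $\mathcal G$, the first $m-t$ relators extend to a free basis in each Sylow subgroup of $B_m$. The quotient by them is therefore isomorphic to $B_t$. A maximal subgroup of this quotient is the kernel of a surjection to $\mathbb F_p$ for some $p\le P$. That surjection is given on the generators by a nonzero vector of $V_{m-t}(p)^\perp$. Thus Lemma 7.1 applies with $\sigma=\delta/2$, and the law of $G/G^N$ is within $O(2^{-t})+o(1)$ of $\nu_t$.

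In the Haar model, the first $m-t$ relators are dependent modulo $p$ with probability at most $p^{-t}$. So the law of $H/H^N$ is within $O(2^{-t})$ of $\nu_t$. Letting $t\to\infty$ proves (14).

Next, let $G_{\le P}$ and $H_{\le P}$ be the products of the Sylow subgroups for $p\le P$. By Proposition 5.1(a), we may assume that $G$ is finite.

Consider a finite $p$-group of step at most $s$ with no quotient $\mathbb Z/p^k$. Its abelianization, and hence each lower central factor, has exponent dividing $p^{k-1}$. So the group has exponent dividing $p^{ks}$. It follows that $G/G^N=G_{\le P}$ whenever $G/G^N$ has no quotient $\mathbb Z/p^k$ with $p\le P$. The same holds for $H$.

By (11) and (14), the limiting upper bound on the probability of the exceptional event tends to zero as $k\to\infty$. Therefore
$$d_{\rm TV}(G_{\le P},\,H_{\le P})\to0\quad\text{for every fixed }P.\tag{15}$$

Finally, apply Proposition 5.1(b) and (12). Outside an event of probability $O(1/P)+o(1)$, all Sylow subgroups of $G$ and $H$ for $p>P$ are trivial if $u\ge1$, and cyclic if $u=0$. Letting $P\to\infty$ proves part 2.

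**Part 3.** Here $\lambda$ is bounded below, so $m\to\infty$ and $r=O(m\log m)$. By symmetry, we may condition on $Z_r=S$ for a fixed set $S$ of size $z$.

First condition only on $S\subseteq Z_r$. The relators remain independent. Given its length, each is a uniform reduced word on the other $m-z$ generators. By (3), each of the two lengths has probability $\frac12+O(1/m)$. By Pinsker's inequality, the law of the relators is within $O(\sqrt r/m)=o(1)$ of the model with parameters $(m-z,r,\ell)$.

In that model the parameter $\lambda$ changes by a factor $1+o(1)$. So the event that all generators occur has probability bounded away from zero, and conditioning on it keeps the distance $o(1)$. Now apply part 2, noting that $r>m-z$. ∎

### Proof of Theorem A

The events $G=1$ and "$\Gamma$ is perfect" coincide, and they do not depend on $s$. If $r<m$, they are impossible and $T(m,r)=0$.

Let $r\ge m$, and pass to a subsequence with $\lambda\to\lambda_*\in[0,\infty]$. Triviality requires $Z_r=\emptyset$, so Lemma 3.1 settles the case $\lambda_*=\infty$. Otherwise
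$$\mathbb P(G=1)=(e^{-\lambda}+o(1))\,\mathbb P^*(G=1).$$

For $r>m$, Theorem C gives $\mathbb P^*(G=1)=T(m,r)+o(1)$. For $r=m$, (13) and (15) give $\mathbb P^*(G=1)\le\prod_{p\le P}(1-1/p)+o(1)$ for every $P$, so $\mathbb P^*(G=1)\to0$.

The final assertion holds because $T(m,r)\to1$ exactly when $r-m\to\infty$. ∎

### Proof of Theorem B

For $s\ge2$, the group $G$ is abelian if and only if $\gamma_2\Gamma=\gamma_3\Gamma$. So we may take $s=2$. Again assume $\lambda\to\lambda_*\in[0,\infty]$.

If $|Z_r|\ge2$, then $G$ is not abelian. With Lemma 3.1, this settles the case $\lambda_*=\infty$.

If $|Z_r|=1$, then $\Gamma=\mathbb Z*\Gamma_0$. When $\Gamma_0$ is perfect, $G\cong\mathbb Z$. Otherwise $\Gamma$ surjects onto $\mathbb Z*(\mathbb Z/p)$ for some $p$, and hence onto the Heisenberg group over $\mathbb F_p$. So $G$ is abelian exactly when $G_0=1$. By Theorem C, this case contributes $\lambda e^{-\lambda}T(m-1,r)+o(1)$. When $\lambda_*=0$, only part 1 of that theorem is needed here.

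A finite nilpotent group $G$ is abelian if and only if $G^{\rm nc}$ is. So by Theorem C and Lemma 6.1, the case $Z_r=\emptyset$ contributes $e^{-\lambda}A(m,r)+o(1)$. ∎

### Proof of Corollary D

Cyclic Sylow subgroups do not affect whether the step is at most $c$. By Theorem C, it suffices to compute $\mathbb P(H_p\cong B)$ for a finite $p$-group $B$ of step at most $c<s$.

Let $\widehat F$ be the free pro-$p$ group of rank $m$, and lift the relators to Haar elements of $\widehat F$. If the lower central series of a pro-$p$ group stabilizes, it does so at the trivial subgroup. Hence $H_p\cong B$ if and only if the quotient of $\widehat F$ by the lifted relators is isomorphic to $B$.

There are $|\mathrm{Sur}(F_m,B)|/|\mathrm{Aut}B|$ open normal subgroups $R$ with $\widehat F/R\cong B$. The relators lie in a given $R$ with probability $|B|^{-r}$. They then generate it as a closed normal subgroup if and only if they span $R/R^p[R,\widehat F]$.

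By Hopf's formula, this space has dimension $m+\mu(B)$. The probability of spanning it is $(r)_p/(u-\mu(B))_p$ if $\mu(B)\le u$, and zero otherwise. ∎

### Proof of Corollary E

Fix $\Lambda>1$ and put $n=\lceil m\log(m/\Lambda)/\bar\ell\,\rceil$. Then $\lambda_n\to\Lambda$. The hypothesis gives $n-m\ge m/\log m$ eventually.

Apply Theorem C with $r=n$. The size of $Z_n$ is bounded in probability. With probability $1-e^{-\Lambda}-o(1)$, the set $Z_n$ is nonempty and $G_0=1$. In that event, all generators outside $Z_n$ are already trivial in $G$.

Condition on such an outcome with $|Z_n|=z$, and consider the later relators that use a generator of $Z_n$. By symmetry, each of them uses any specified generator of $Z_n$ with probability at least $1/z$. So the number of them needed to cover $Z_n$ is bounded in probability.

By (4), each of these relators contains more than one letter from $Z_n$ with probability $O(z\ell/m)=o(1)$. So a.a.s., until $Z_n$ is covered, each contains exactly one such letter and makes that generator trivial in $G$.

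Thus $G$ is trivial as soon as every generator has occurred, and it cannot be trivial earlier. Let $\Lambda\to\infty$. ∎
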